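\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\varLambda}
\newcommand{\ten}{\otimes}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{A short proof that $q$-Brauer algebras are cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen showed that Wenzl's $q$-Brauer algebra is an iterated inflation of
Hecke algebras of type $A$ and is cellular in the sense of Graham and Lehrer.
We give a short proof of this theorem which starts from the defining relations
and assumes nothing else about the algebra. In particular, the basis theorem is
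proved along the way. The multiplication rule comes from three double cosets
in the symmetric group, and linear independence comes from tensor space at
$q=1$. The proof is valid over any commutative ring.
\end{abstract}

\end{frontmatter}

\section{Introduction}

By Schur-Weyl duality, the endomorphisms of $(\mathbb{C}^N)^{\ten n}$ which
commute with the general linear group are spanned by place permutations. For
the orthogonal group one has to add contractions, and this led Brauer \cite{Br}
to the algebras named after him. They were first deformed by Birman and Wenzl
\cite{BW} and by Murakami \cite{Mu}. A different deformation, which contains
the Hecke algebra of the symmetric group, was defined by Wenzl \cite{W} after
closely related work of Molev \cite{Mo}. This is the $q$-Brauer algebra
$Br_n(r,q)$.

Hecke algebras of type $A$, Brauer algebras and BMW-algebras are all cellular
\cite{GL,KX,X}. The main theorem of Nguyen's paper \cite{N1} adds $Br_n(r,q)$ to
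this list, over commutative noetherian rings in which $q$, $r$ and
$\delta=(r-1)/(q-1)$ are invertible. His proof has two layers. The first is
taken from \cite{W}. It consists of a rule for multiplying by the generator $e$
\cite[Lemma 3.4]{W} and of the basis theorem \cite[Theorem 3.8]{W}, which rests
on modules constructed case by case and on the generic semisimplicity of the
Brauer algebra. The second layer consists of a long induction showing that
certain elements $e_{(k)}$ are fixed by the involution, and of a study of
reduced expressions of Brauer diagrams. An explicit cell basis was derived from
these results in \cite{N2}. Recently Goodman and Wenzl
\cite[Theorem 4.24]{GW} checked the cell axioms directly, again starting from
the freeness of the algebra and from Wenzl's multiplication rule. Salmasian,
Savage and Shen \cite{SSS} obtain a basis theorem for the $q$-Brauer category
in another way, from an equivalence with a skein category.

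In this paper both layers are replaced by three short arguments.
\begin{enumerate}
\item The relations satisfied by $e_{(k)}$ on the left give
$e_{(k)}^*e_{(k)}=\delta^ke_{(k)}$ at once. Hence $e_{(k)}$ is fixed by the
involution $*$.
\item The Hecke algebra on $2k$ strands generates the same module from
$e_{(k)}$ when its first or last generator is left out. This gives a spanning
set, and it reduces multiplication by $e$ to three double cosets.
\item On tensor space the one difficult relation holds because $g_j$ and
$g_j^{-1}$ are triangular in opposite directions. Linear independence then
follows by counting at $q=1$.
\end{enumerate}
We quote only standard facts about Hecke algebras, which are stated in
Section~\ref{sec:prelim}.

The objects involved are known. The elements $e_{(k)}$, their left relations
and the spanning statement of Lemma~\ref{lem:paired}(b) go back to \cite{W}.
The bases are those of \cite{N1,N2}. The action on tensor space is due to Molev
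\cite{Mo}; see also Cui and Shen \cite{CS}. Proving independence on tensor space
is a standard method, used for a related algebra by Rui and Song \cite{RS}. Our
contribution is the shorter route between these objects.

Section~\ref{sec:prelim} collects what we need about Brauer, Hecke and cellular
algebras. In Section~\ref{sec:qbr} we construct the involution and a basis of
the $q$-Brauer algebra (Theorem~\ref{thm:basis}). Section~\ref{sec:cell}
contains the inflation structure (Proposition~\ref{prop:infl}) and the main
result (Theorem~\ref{thm:main}). A closing remark shows that $\delta$ need not
be invertible.

\section{Basic definitions and preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $\La$ is a commutative ring with identity, $q\in\La$ is a
unit, and $k$ is an integer with $0\le 2k\le n$. A product of submodules of an
algebra means the span of the products of their elements. We identify the
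standard basis of the $n$-th tensor power of a free module of rank $N$ with the
words of length $n$ in the letters $1,\dots,N$.

\subsection{Brauer algebra}

A \emph{Brauer diagram} is a perfect matching of $2n$ vertices placed in two
rows of $n$. Sorting the diagrams by the number $k$ of edges inside each row
gives
\begin{equation}\label{eq:count}
\sum_k\Bigl(\binom{n}{2k}(2k-1)!!\Bigr)^2(n-2k)!=(2n-1)!!.
\end{equation}
Let $E$ be the operator on $(\Q^N)^{\ten n}$ which acts on the first two letters
by $aa\mapsto\sum_c cc$ and $ab\mapsto0$ for $a\ne b$. The following fact is
classical \cite{Br}.

\begin{lem}\label{lem:brauer}
For $N\ge n$, the algebra generated by $E$ and the place permutations has
dimension at least $(2n-1)!!$.
\end{lem}

\begin{proof}
For a diagram $d$ define a matrix $M_d$ as follows. Write two words along the
two rows of $d$. The corresponding entry is $1$ if every edge joins equal
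letters, and $0$ otherwise. Up to place permutations on both sides, $M_d$ is a
product of conjugates of $E$, so it lies in the algebra. Giving the $n$ edges of
$d$ distinct letters produces an entry which is $1$ in $M_d$ and $0$ in every
other $M_{d'}$. So the $M_d$ are linearly independent.
\end{proof}

\subsection{Hecke algebra}

The Hecke algebra $H=H_n$ over $\La$ has generators $g_1,\dots,g_{n-1}$, subject
to the braid relations and to $g_j^2=(q-1)g_j+q$. Thus
\begin{equation}\label{eq:inv}
g_j^{-1}=q^{-1}g_j+q^{-1}-1 .
\end{equation}
It has the usual basis $\{g_w\mid w\in S_n\}$ and an involution (a linear
anti-automorphism whose square is the identity) $*$ fixing each $g_j$. We
compose permutations as functions and write $s_j=(j,j+1)$. Let $S_{a,b}$ be the
group of permutations of $\{a,\dots,b\}$ and let $H_{a,b}$ be the subalgebra
generated by $g_a,\dots,g_{b-1}$. Both are trivial if $b\le a$.

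If $P$ and $Q$ are standard parabolic subgroups of $S_n$, each double coset
$PwQ$ has a unique shortest element $w$, and each of its members is a product
$pwp'$ with $p\in P$, $p'\in Q$ in which lengths add \cite[Section 2.1]{GP}.
Hence $H=\sum_w H_Pg_wH_Q$, summed over these shortest elements. Special cases
are
\begin{gather}
H_{1,l}=\sum_{j=0}^{l-1}H_{2,l}\,g_1g_2\cdots g_j
       =\sum_{j=1}^{l}g_jg_{j+1}\cdots g_{l-1}\,H_{1,l-1},\label{eq:cosets}\\
H_{2,n}=H_{3,n}+H_{3,n}\,g_2\,H_{3,n}\qquad(n\ge3),\label{eq:twocosets}
\end{gather}
where empty products equal $1$. For $2j+2\le n$ and $2k+2\le n$ put
\[
\tau_j=g_{2j}g_{2j+1}g_{2j-1}^{-1}g_{2j}^{-1},\qquad
T_k=g_2g_3\cdots g_{2k+1}\,g_1^{-1}g_2^{-1}\cdots g_{2k}^{-1},\qquad T_0=1 .
\]
Commuting distant generators gives $T_k=\tau_1\cdots\tau_k$. By the braid
relations, $g_{j+1}g_j^{\pm1}g_{j+1}^{\pm1}=g_j^{\pm1}g_{j+1}^{\pm1}g_j$ when all
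four signs agree. Applying this once in each half of $T_k$ gives
\begin{equation}\label{eq:shift}
g_{j+2}T_k=T_kg_j\qquad(1\le j<2k).
\end{equation}

\begin{lem}\label{lem:double}
Let $k\ge1$ and $Q=S_{1,2k}\times S_{2k+1,n}$. Then
\[
H=H_{1,2}H_{2,n}H_Q+H_{1,2}H_{3,n}T_kH_Q ,
\]
where the second summand is omitted if $2k+2>n$.
\end{lem}

\begin{proof}
Let $P=S_{1,2}\times S_{3,n}$. The double coset $PwQ$ is determined by the number
of points of $\{2k+1,\dots,n\}$ which $w$ sends into $\{1,2\}$. This number is
$0$, $1$ or $2$. The shortest elements, in the cases which occur, are
\[
1,\qquad s_2\cdots s_{2k},\qquad w_0=s_2\cdots s_{2k+1}s_1\cdots s_{2k}.
\]
The first two lie in $S_{2,n}$. By \eqref{eq:inv}, $T_k-q^{-2k}g_{w_0}$ is a
combination of elements $g_w$ with $w$ shorter than $w_0$. Such $w$ lie in the
first two double cosets, so $g_{w_0}$ may be replaced by $T_k$.
\end{proof}

\begin{lem}\label{lem:tau}
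Let $m$ be an element of a left $H$-module with $g_{2j-1}m=g_{2j+1}m$. Then both
$(\tau_j-1)m$ and $(\tau_j^*-1)m$ are obtained from $(g_{2j+1}-g_{2j-1})g_{2j}m$
by applying a unit of $H$.
\end{lem}

\begin{proof}
With $D=g_{2j+1}-g_{2j-1}$ we have $\tau_j-1=g_{2j}g_{2j-1}^{-1}Dg_{2j}^{-1}$ and
$\tau_j^*-1=g_{2j}^{-1}g_{2j-1}^{-1}Dg_{2j}$. Since $Dm=0$, \eqref{eq:inv} gives
$Dg_{2j}^{-1}m=q^{-1}Dg_{2j}m$.
\end{proof}

We call an element $m$ of a left $H$-module \emph{$k$-paired} if
\begin{equation}\label{eq:paired}
g_{2j-1}m=qm\quad(1\le j\le k),\qquad
g_{2j-1}g_{2j}m=g_{2j+1}g_{2j}m\quad(1\le j<k).
\end{equation}
Let $X_k\subset H$ be the set of products $g_w\,t_{2k-2}t_{2k-4}\cdots t_2$, where
$w$ is shortest in its coset $w(S_{1,2k}\times S_{2k+1,n})$ and each $t_l$ is one
of the $l+1$ elements $g_jg_{j+1}\cdots g_l$, $1\le j\le l+1$. Then $1\in X_k$
and $|X_k|=\binom{n}{2k}(2k-1)!!$.

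\begin{lem}\label{lem:paired}
Let $m$ be $k$-paired.

(a) If $k\ge1$, then $H_{1,2k}m=H_{2,2k}m=H_{1,2k-1}m$.

(b) $Hm=\sum_{x\in X_k}xH_{2k+1,n}m$.
\end{lem}

\begin{proof}
(a) For $1\le j<2k$, \eqref{eq:paired} gives
\[
g_1\cdots g_jm=
\begin{cases}
q\,g_1\cdots g_{j-1}m&\text{if $j$ is odd},\\
g_{j+1}g_j\,g_1\cdots g_{j-2}m&\text{if $j$ is even}.
\end{cases}
\]
By induction on $j$ these elements lie in $H_{2,2k}m$, and \eqref{eq:cosets}
yields the first equality. The second follows by symmetry, because the
automorphism $g_j\mapsto g_{2k-j}$ of $H_{1,2k}$ preserves \eqref{eq:paired}.

(b) For $k\ge2$, (a) and \eqref{eq:cosets} give
$H_{1,2k}m=\sum t_{2k-2}H_{1,2k-2}m$. Since $m$ is also $(k-1)$-paired, induction
shows that the elements $t_{2k-2}\cdots t_2m$ span $H_{1,2k}m$. Finally
$H=\sum_wg_wH_{2k+1,n}H_{1,2k}$, and $H_{2k+1,n}$ commutes with $H_{1,2k}$.
\end{proof}

We also need Jimbo's action \cite{J}. Suppose that $q=v^2$ in $\La$. Then $H$ acts
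on $(\La^N)^{\ten n}$, with $g_j$ acting on the letters in positions $j,j+1$ as the
following operator $g$:
\begin{equation}\label{eq:jimbo}
\begin{aligned}
g(ca)&=\theta\,ac+
 \begin{cases}(q-1)\,ca&\text{if }c>a,\\0&\text{otherwise},\end{cases}\\
g^{-1}(ca)&=\theta^{-1}ac+
 \begin{cases}(q^{-1}-1)\,ca&\text{if }c<a,\\0&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}
Here $\theta=q$ if $a=c$ and $\theta=v$ otherwise. The matrix of $g$ is symmetric.
We call the first term in each formula the \emph{swap term}. It begins with the
letter $a$. The other term, when present, begins with a larger letter in the
case of $g$ and with a smaller letter in the case of $g^{-1}$.

\subsection{Cellular algebras}

\begin{defn}[Graham and Lehrer \cite{GL}]
A $\La$-algebra $B$ with involution $*$ is \emph{cellular} if there are a poset
$\Pi$, finite sets $M(\la)$ and elements $C^\la_{S,T}$, for $\la\in\Pi$ and
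$S,T\in M(\la)$, such that:
\begin{itemize}
\item[(C1)] the $C^\la_{S,T}$ form a $\La$-basis of $B$;
\item[(C2)] $(C^\la_{S,T})^*=C^\la_{T,S}$;
\item[(C3)] for $b\in B$ we have $bC^\la_{S,T}\equiv\sum_U r_b(U,S)C^\la_{U,T}$
modulo the span of the basis elements with upper index less than $\la$, where
$r_b(U,S)\in\La$ does not depend on $T$.
\end{itemize}
\end{defn}

\begin{thm}[\cite{GL,Mur}]\label{thm:hecke}
The Hecke algebra of $S_l$ over $\Z[q^{\pm1}]$, and hence over $\La$, is cellular
with respect to $*$. Its poset consists of the partitions of $l$, and $M(\la)$
is the set of standard tableaux of shape $\la$.
\end{thm}

\section{$q$-Brauer algebras}\label{sec:qbr}

From now on $\delta\in\La$ is a unit and $r=1+(q-1)\delta$.

\begin{defn}[Wenzl \cite{W}]
The \emph{$q$-Brauer algebra} $A=Br_n(r,q)$ over $\La$ has generators
$g_1,\dots,g_{n-1},e$. Its relations are those of $H$ together with
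\begin{itemize}
\item[$(E_1)$] $e^2=\delta e$;
\item[$(E_2)$] $g_1e=eg_1=qe$, \ $g_je=eg_j$ for $j\ge3$, \ $eg_2e=re$, \
$eg_2^{-1}e=q^{-1}e$;
\item[$(E_3)$] $\tau_1e_{(2)}=e_{(2)}=e_{(2)}\tau_1$, where $e_{(2)}=e\tau_1e$.
\end{itemize}
A relation is omitted if it involves some $g_j$ with $j\ge n$.
\end{defn}

The choice $\delta=(r-1)/(q-1)$ gives the algebra $Br_n(r,q)$ of \cite{N1}. The
choice $\delta=[N]=1+q+\dots+q^{N-1}$ gives its version $Br_n(N)$, including the
case $q=1$. The last relation in $(E_2)$ follows from the others by
\eqref{eq:inv}. We use the same notation for elements and subalgebras of $H$ and
for their images in $A$.

\subsection{The involution and the elements $e_{(k)}$}

Let $\tilde A$ be the algebra defined by all the relations except $(E_3)$. These
relations are invariant under reversal of words, so $\tilde A$ has an involution
$*$ fixing the generators. For $n\le3$ we have $A=\tilde A$.

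\begin{lem}\label{lem:inv}
Let $n\ge4$. In $\tilde A$ we have $e_{(2)}^*=e_{(2)}$ and
$g_1e_{(2)}=g_3e_{(2)}=qe_{(2)}$. Moreover, $A$ is the quotient of $\tilde A$ by
the ideal generated by
\[
z=(g_3-g_1)g_2e_{(2)}\quad\text{and}\quad z^* .
\]
In particular, $*$ induces an involution of $A$.
\end{lem}

\begin{proof}
The element $h=g_3g_1^{-1}$ commutes with $e$, so $eg_2he=reh=ehg_2e$. By
\eqref{eq:inv},
\[
\tau_1-\tau_1^*=g_2hg_2^{-1}-g_2^{-1}hg_2=(q^{-1}-1)(g_2h-hg_2).
\]
Hence $e\tau_1e=e\tau_1^*e$, that is, $e_{(2)}^*=e_{(2)}$. Clearly
$g_1e_{(2)}=qe_{(2)}$, and \eqref{eq:shift} gives $g_3e_{(2)}=e\tau_1g_1e=qe_{(2)}$.
Now $(E_3)$ says that $(\tau_1-1)e_{(2)}$ and $((\tau_1^*-1)e_{(2)})^*$ vanish. By
Lemma~\ref{lem:tau} these elements differ from $z$ and $z^*$ by unit factors.
\end{proof}

The involution $*$ of $A$ is the one denoted by $i$ in \cite{N1}. Define
$e_{(0)}=1$ and $e_{(k+1)}=eT_ke_{(k)}$, and put $e_{(k+1)}=0$ if $2k+2>n$.

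\begin{lem}\label{lem:ek}
(a) $e_{(k)}$ commutes with $H_{2k+1,n}$.

(b) $e_{(k)}$ is $k$-paired.

(c) $e_{(k)}^*=e_{(k)}$ and $e_{(k)}^2=\delta^ke_{(k)}$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Then $e_{(k)}$ is a product which begins with $e$ and
consists of $k$ factors $e$ and of factors $\tau_j$ with $j<k$. This proves (a).

(b) The case $k=1$ is part of $(E_2)$. Suppose that $e_{(k)}$ is $k$-paired and
$2k+2\le n$. By \eqref{eq:shift} we have $g_{l+2}\,eT_k=eT_k\,g_l$ for $1\le l<2k$.
So the conditions \eqref{eq:paired} for $e_{(k+1)}$ with $j\ge2$ follow from those
for $e_{(k)}$. Since $e$ commutes with $\tau_2,\dots,\tau_k$ and $e_{(k)}\in eA$, we
have $e_{(k+1)}\in e_{(2)}A$. So the conditions with $j=1$ follow from
Lemma~\ref{lem:inv}.

(c) By (b) and Lemma~\ref{lem:tau}, $\tau_j^*e_{(k)}=e_{(k)}$ for $j<k$. Also
$ee_{(k)}=\delta e_{(k)}$. As $e_{(k)}^*$ is a product of $k$ factors $e$ and of
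factors $\tau_j^*$ with $j<k$, we obtain
\begin{equation}\label{eq:star}
e_{(k)}^*e_{(k)}=\delta^ke_{(k)} .
\end{equation}
The left side is fixed by $*$, and $\delta$ is a unit.
\end{proof}

\subsection{A spanning set}

\begin{lem}\label{lem:mult}
$eHe_{(k)}\subseteq He_{(k)}+He_{(k+1)}H$.
\end{lem}

\begin{proof}
This is clear for $k=0$. For $k\ge1$ we treat the two summands of
Lemma~\ref{lem:double}, noting that $eH_{1,2}=\La e$.

Lemma~\ref{lem:paired}(a) gives $H_Qe_{(k)}\subseteq H_{2,n}e_{(k)}$. By
\eqref{eq:twocosets}, $(E_1)$ and $(E_2)$ we have $eH_{2,n}e\subseteq H_{3,n}e$.
Since $e_{(k)}\in eA$, it follows that
\[
eH_{2,n}H_Qe_{(k)}\subseteq eH_{2,n}e_{(k)}\subseteq H_{3,n}e_{(k)} .
\]
For the second summand, \eqref{eq:shift} gives $T_kH_{1,2k}\subseteq H_{3,n}T_k$.
Hence, by Lemma~\ref{lem:ek}(a),
\[
eH_{3,n}T_kH_Qe_{(k)}\subseteq H_{3,n}\,eT_ke_{(k)}\,H_{2k+1,n}
=H_{3,n}e_{(k+1)}H_{2k+1,n}.\qedhere
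\]
\end{proof}

Put $J_k=\sum_{l\ge k}He_{(l)}H$, and let $\mathcal B$ be the family of elements
\[
x\,g_w\,e_{(k)}\,y^*\qquad(0\le 2k\le n,\quad x,y\in X_k,\quad w\in S_{2k+1,n}).
\]
By \eqref{eq:count} it has $(2n-1)!!$ members. These are the elements $g_d$ of
\cite{N1}.

\begin{prop}\label{prop:span}
Each $J_k$ is a two-sided ideal, spanned by the members of $\mathcal B$ which
involve some $e_{(l)}$ with $l\ge k$. Moreover $J_0=A$, and
\begin{equation}\label{eq:left}
Ae_{(k)}\subseteq\sum_{x\in X_k}xH_{2k+1,n}e_{(k)}+J_{k+1}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mult}, $J_k$ and $He_{(k)}+J_{k+1}$ are left ideals. Since
$1\in J_0$, we have $J_0=A$. Since $J_k^*=J_k$, the ideal $J_k$ is two-sided.
Lemmas~\ref{lem:paired}(b) and \ref{lem:ek} give
\[
He_{(k)}=\sum_{x\in X_k}xH_{2k+1,n}e_{(k)},\qquad
e_{(k)}H=\sum_{y\in X_k}H_{2k+1,n}e_{(k)}y^* ,
\]
the second formula being the image of the first under $*$. The first implies
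\eqref{eq:left}, and together they give
$He_{(k)}H=\sum_{x,y}xH_{2k+1,n}e_{(k)}y^*$.
\end{proof}

\subsection{A basis for the $q$-Brauer algebra}

Let $\mathcal O\subset\Q(v)$ be the ring of rational functions without a pole at
$v=1$. Fix $N\ge1$ and put $V=\mathcal O^N$ and
$\omega=\sum_{c=1}^Nv^{c-1}cc\in V^{\ten2}$.

\begin{lem}\label{lem:tensor}
Take $\La=\mathcal O$, $q=v^2$ and $\delta=[N]$, so that $r=q^N$. The action
\eqref{eq:jimbo} on $V^{\ten n}$ extends to $A$, with $e$ acting on the first two
letters by $aa\mapsto v^{a-1}\omega$ and $ab\mapsto0$ for $a\ne b$.
\end{lem}

\begin{proof}
All generators act by symmetric matrices. We have $e\omega=[N]\omega$ and
$g_1\omega=q\omega$. This gives $(E_1)$ and $g_1e=qe$, and transposing gives
$eg_1=qe$. Clearly $e$ commutes with $g_j$ for $j\ge3$. A term of $g_2(cca)$ which
begins with two equal letters is $q\,cca$ if $c=a$ and $(q-1)\,cca$ if $c>a$;
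there is none if $c<a$. Thus
\[
eg_2(\omega\ten a)=\Bigl(q^a+(q-1)\sum_{c>a}q^{c-1}\Bigr)\,\omega\ten a
=q^N\,\omega\ten a ,
\]
so $eg_2e=re$. Therefore $\tilde A$ acts, and $*$ corresponds to transposition.
By Lemma~\ref{lem:inv} it remains to show that $z$ acts as zero. For this we
may take $n=4$.

\emph{Step 1: the image of $e_{(2)}$ lies in $\mathcal O\,\omega\ten\omega$.}
We have $e_{(2)}g_3=qe_{(2)}$ by Lemma~\ref{lem:inv}, and $g(ab)=v\,ba$ for $a<b$.
So it suffices to apply $e_{(2)}=e\tau_1e$ to words ending in $ab$ with $a\le b$.
The right-hand factor $e$ sends such a word to a multiple of $\omega\ten ab$.

Expand $\tau_1(ccab)=g_2g_3g_1^{-1}g_2^{-1}(ccab)$ by \eqref{eq:jimbo}. After
$g_1^{-1}g_2^{-1}$, the first letter is at most $a$, with equality only if both
swap terms were chosen, and the last letter is still $b$. After $g_2g_3$, the
first letter is unchanged and the second is at least $b$, again with equality
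only if both swap terms were chosen. So the first two letters can agree only if
$a=b$ and all four swap terms were chosen. That term is
$\theta^{-2}\theta^2\,aacc=aacc$. Consequently $e\tau_1(\omega\ten ab)$ equals $0$
if $a<b$, and equals $v^{a-1}\omega\ten\omega$ if $a=b$.

\emph{Step 2: $(g_3-g_1)g_2$ kills $\omega\ten\omega$.}
The vector $\omega\ten\omega$ is a combination of words $aaaa$, which are killed,
and of sums $aabb+bbaa$ with $a<b$. Now
\[
g_2(aabb+bbaa)=v(abab+baba)+(q-1)\,bbaa .
\]
Both $g_1$ and $g_3$ multiply $bbaa$ by $q$, and both send $abab+baba$ to
$v(abba+baab)+(q-1)\,baba$.

The two steps show that $z$ acts as zero.
\end{proof}

\begin{thm}\label{thm:basis}
The family $\mathcal B$ is a $\La$-basis of $A$.
\end{thm}

\begin{proof}
The algebra is given by a presentation, so it is compatible with base change.
We may therefore take $\La=\Z[q^{\pm1},\delta^{\pm1}]$ with $q$ and $\delta$
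indeterminates. By Proposition~\ref{prop:span}, $\mathcal B$ spans $A$.

Consider the action of Lemma~\ref{lem:tensor} for some $N\ge n$. At $v=1$ the
$g_j$ become the adjacent place transpositions and $e$ becomes $E$. By
Lemma~\ref{lem:brauer}, the $(2n-1)!!$ matrices coming from $\mathcal B$ span at
$v=1$ a space of dimension at least $(2n-1)!!$. So they are linearly independent
at $v=1$, and hence over $\Q(v)$.

Now suppose that $\sum_{b\in\mathcal B}f_b(q,\delta)\,b=0$ in $A$. Then
$f_b(v^2,[N])=0$ for all $N\ge n$. Thus $f_b(v^2,\delta)$, a Laurent polynomial in
$\delta$ over the field $\Q(v)$, has infinitely many roots. So $f_b=0$.
\end{proof}

\section{Cellular structure of the $q$-Brauer algebra}\label{sec:cell}

Let $a\in A$ and $x\in X_k$. By \eqref{eq:left} there are elements
$h_a(x',x)\in H_{2k+1,n}$ with
$axe_{(k)}\equiv\sum_{x'\in X_k}x'h_a(x',x)e_{(k)}$ modulo $J_{k+1}$. Multiplying on
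the right by $hy^*$, where $h\in H_{2k+1,n}$ and $y\in X_k$, we get
\begin{equation}\label{eq:action}
a\cdot xhe_{(k)}y^*\equiv\sum_{x'\in X_k}x'\,h_a(x',x)h\,e_{(k)}y^*
\pmod{J_{k+1}} .
\end{equation}
Lemma~\ref{lem:ek} also gives
\begin{equation}\label{eq:flip}
(xhe_{(k)}y^*)^*=yh^*e_{(k)}x^* .
\end{equation}
We first record that $A$ is an iterated inflation of the algebras $H_{2k+1,n}$ in
the sense of Koenig and Xi \cite{KX}. Let $U_k$ be the free $\La$-module with
basis $X_k$.

\begin{prop}\label{prop:infl}
The map $x\ten y\ten h\mapsto xhe_{(k)}y^*$ identifies
$U_k\ten U_k\ten H_{2k+1,n}$ with $J_k/J_{k+1}$. The action of $A$ and the involution
are given by \eqref{eq:action} and \eqref{eq:flip}. The product is
\[
(x\ten y\ten h)(x'\ten y'\ten h')=x\ten y'\ten h\,\varphi_k(y,x')\,h'
\]
for a bilinear map $\varphi_k\colon U_k\times U_k\to H_{2k+1,n}$ with
$\varphi_k(y,x)^*=\varphi_k(x,y)$ and $\varphi_k(1,1)=\delta^k$.
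\end{prop}

\begin{proof}
The identification follows from Proposition~\ref{prop:span} and
Theorem~\ref{thm:basis}. Consider the class of $e_{(k)}y^*xe_{(k)}$ for $x,y\in X_k$.
By \eqref{eq:left} it lies in $U_k\ten1\ten H_{2k+1,n}$, and by the image of
\eqref{eq:left} under $*$ it lies in $1\ten U_k\ten H_{2k+1,n}$. So it has the form
$1\ten1\ten\varphi_k(y,x)$. The remaining assertions follow from
Lemma~\ref{lem:ek}(a) and (c).
\end{proof}

\begin{thm}\label{thm:main}
Let $\La$ be any commutative ring, let $q,\delta\in\La$ be units, and let
$r-1=(q-1)\delta$. Then the $q$-Brauer algebra $Br_n(r,q)$ over $\La$ is cellular
with respect to the involution fixing $e,g_1,\dots,g_{n-1}$.
\end{thm}

\begin{proof}
For each $k$ choose a cell basis $\{c^\la_{S,T}\}$ of $H_{2k+1,n}$ as in
Theorem~\ref{thm:hecke}; here $\la$ runs over the partitions of $n-2k$. Order the
pairs $(k,\la)$ by declaring $(l,\mu)<(k,\la)$ if $l>k$, or if $l=k$ and $\mu<\la$.
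Put $M(k,\la)=X_k\times M(\la)$ and
\[
C^{(k,\la)}_{(x,S),(y,T)}=x\,c^\la_{S,T}\,e_{(k)}\,y^* .
\]
Axiom (C1) follows from Theorem~\ref{thm:basis}, and (C2) follows from
\eqref{eq:flip}. For (C3), take $h=c^\la_{S,T}$ in \eqref{eq:action} and apply (C3)
for $H_{2k+1,n}$. This gives
\[
a\,C^{(k,\la)}_{(x,S),(y,T)}\equiv
\sum_{x',U}r_{h_a(x',x)}(U,S)\,C^{(k,\la)}_{(x',U),(y,T)}
\]
modulo $J_{k+1}$ and basis elements with upper index $(k,\mu)$, $\mu<\la$. The ideal
$J_{k+1}$ is spanned by the basis elements with upper index $(l,\mu)$, $l>k$. The
coefficients do not depend on $(y,T)$, so (C3) holds.
\end{proof}

Theorem~\ref{thm:main} contains the main theorem of \cite{N1}, for both
$Br_n(r,q)$ and $Br_n(N)$. It requires neither that $\La$ be noetherian nor that
$r$ be invertible. The proof also shows that the cell modules are
$U_k\ten\Delta(\la)$, where $\Delta(\la)$ is a cell module of $H_{2k+1,n}$. The
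classification of simple modules and the criterion for quasi-heredity are deduced
in \cite{N1} from this structure, and we do not repeat them.

\begin{rem}
The assumption that $\delta$ is a unit can also be dropped. It was used only to
deduce $e_{(k)}^*=e_{(k)}$ from \eqref{eq:star}, so it suffices to prove this
equality over $\Z[q^{\pm1},\delta]$.

Since $\tau_k$ commutes with $e_{(k-1)}$, induction gives
$e_{(k+1)}=e_{(k)}\tau_k\cdots\tau_1e$. By \eqref{eq:shift} we have
$\tau_2T_2=T_2\tau_1$; shifting indices shows that the $\tau_j$ satisfy the braid
relations. Hence $e_{(k+1)}\tau_{j+1}=e_{(k)}\tau_j\,\tau_k\cdots\tau_1e$ for
$1\le j<k$. Also $e_{(k+1)}\tau_1=e_{(k+1)}$ for $k\ge1$, by $(E_3)$ and
$e_{(k+1)}\in Ae_{(2)}$. By induction, $e_{(k)}\tau_j=e_{(k)}$ for all $j<k$. Starting
from $e_{(k)}g_1=qe_{(k)}$ and using $g_{2j+1}\tau_j=\tau_jg_{2j-1}$, we get
$e_{(k)}g_{2j-1}=qe_{(k)}$ for all $j\le k$. So $e_{(k)}^*$ is $k$-paired, by
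Lemma~\ref{lem:tau}.

This is enough for the formula for $e_{(k)}H$ in the proof of
Proposition~\ref{prop:span}. Thus $\mathcal B$ spans $A$, and the proof of
Theorem~\ref{thm:basis} shows that it is a basis over $\Z[q^{\pm1},\delta]$. In
particular $A$ is torsion-free, and \eqref{eq:star} gives $e_{(k)}^*=e_{(k)}$.
\end{rem}

\end{document}
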